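\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\let\mod=\undefined
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\rk}{rk}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\ov}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\begin{document}
\title{A short proof of the regularity of orbit closures of modules
along orbits of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\GL_d(k)$ act on $t$-tuples of $d\times d$-matrices by
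conjugation, where $k$ is an algebraically closed field.
Zwara proved that an orbit closure for this action is regular
along each of its orbits of codimension one.
We give an elementary proof of his theorem.
It consists in factorizing the minors of the linear map
$\varphi\mapsto\varphi x-y\varphi$, as functions of two points $x$
and $y$ of the orbit closure, and differentiating once.
\end{abstract}

\section{Introduction and the main results}

We fix an algebraically closed field $k$ of arbitrary
characteristic, an associative unital $k$-algebra $A$ with
generators $a_1,\ldots,a_t$, and a positive integer $d$.
Let $E=\BM_d(k)$ be the space of $d\times d$-matrices and let
$V=E^t$.
A left $A$-module structure on $k^d$ is described by the tuple
$x=(x_1,\ldots,x_t)\in V$ of matrices by which the generators act,
and we use the same letter for the tuple and for the module.
These tuples form a closed subvariety $\mod_A^d(k)$ of $V$, on
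which $\GL_d(k)$ acts by conjugation.
The orbit $\CO_M$ of a point $M$ consists of the modules isomorphic
to $M$.
Its Zariski closure $\ov{\CO}_M$, taken with the reduced structure,
is an irreducible affine variety.
Our aim is a short proof of the following theorem of Zwara
\cite[Theorem 1.1]{Zcodim1}, which answered a question of Bongartz
\cite[\S 6.2]{Bmin}.

\begin{thm} \label{main1}
If $M\in\mod_A^d(k)$ and $N\in\ov{\CO}_M$ satisfy
$\dim\CO_N=\dim\CO_M-1$, then $N$ is a regular point of
$\ov{\CO}_M$.
\end{thm}

The singular locus of $\ov{\CO}_M$ is thus a union of orbits of
codimension at least two.
As in \cite{Zcodim1}, this has the following consequence.

\begin{cor}
If $\ov{\CO}_M$ consists of finitely many orbits, for instance if
$A$ is representation finite, then $\ov{\CO}_M$ is regular in
codimension one.
\end{cor}

The proof in \cite{Zcodim1} is the only earlier one that we know of.
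It starts from an exact sequence $0\to Z\to Z\oplus M\to N\to 0$
provided by \cite{Zgiv}, and verifies for it a regularity criterion
from \cite{Zuni}.
The verification requires a long analysis of exact sequences,
followed by a study of free resolutions of bimodules over the
coordinate ring of a cusp.
None of these results is used below.
The idea of working with two variables and a determinant was,
however, suggested by the last step of that proof
(see~\ref{remarks}.1).

We write $[x,y]$ for $\dim_k\Hom_A(x,y)$.
For $x$ and $y$ in $\mod_A^d(k)$, the space $\Hom_A(x,y)$ is the
kernel of the linear map
$$
D_{x,y}:E\to V,\qquad
\varphi\mapsto(\varphi x_1-y_1\varphi,\ldots,\varphi x_t-y_t\varphi).
$$
The stabilizer of $x$ in $\GL_d(k)$ is a nonempty open subset of
$\End_A(x)$, so
\begin{equation} \label{dimorbit}
\dim\CO_x=d^2-[x,x]=\rk D_{x,x}.
\end{equation}
Theorem~\ref{main1} will be deduced from the next result.
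It says that the matrix of $n\times n$-minors of $D_{x,y}$ is the
product of a column and a row of regular functions.

\begin{thm} \label{main2}
Let $M\in\mod_A^d(k)$ and $n=\dim\CO_M$, and let $N\in\ov{\CO}_M$
satisfy $[M,N]=[N,M]=[M,M]$.
Then there are an open neighbourhood $\CU$ of $N$ in $\ov{\CO}_M$
and regular maps
$$
u:\CU\times\CU\to\Lambda^nV\qquad\text{and}\qquad
v:\CU\times\CU\to(\Lambda^nE)^\ast
$$
such that, for all $x,y\in\CU$ and $\omega\in\Lambda^nE$,
\begin{equation} \label{factor}
(\Lambda^nD_{x,y})(\omega)=\langle v(x,y),\omega\rangle\cdot u(x,y).
\end{equation}
\end{thm}

The deduction is carried out in Section~\ref{proof1}, and
Theorem~\ref{main2} is proved in Section~\ref{proof2}.
Section~\ref{remarks} contains a comparison with \cite{Zcodim1} and
an example.
The only prerequisites are exterior algebra and basic facts about
affine varieties and their tangent spaces.

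\section{The proof of Theorem~\ref{main1}}
\label{proof1}

We begin with the standard fact that kernels of constant dimension
form a vector bundle.
Its application to spaces of homomorphisms is familiar from the work
of Bongartz \cite{Bmin}, \cite{Bext}.

\begin{lem} \label{kernels}
Let $F_z:E\to V$ be linear maps depending regularly on a point $z$
of a variety $\CX$.
Let $z_0\in\CX$ and $s=\dim_k\Ker F_{z_0}$.
\begin{enumerate}
\item[(1)] We have $\dim_k\Ker F_z\leq s$ for all $z$ near $z_0$.
\item[(2)] If equality holds for all $z$ near $z_0$, then on some
 neighbourhood of $z_0$ there is a basis $e_1(z),\ldots,e_{d^2}(z)$
 of $E$, depending regularly on $z$, whose first $s$ vectors span
 $\Ker F_z$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a basis $c_1,\ldots,c_{d^2}$ of $E$ whose first $s$ vectors
span $\Ker F_{z_0}$.
Some maximal minor of the matrix with columns $F_z(c_j)$, $j>s$, is
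nonzero at $z_0$, and hence near $z_0$.
This gives (1).
Under the assumption of (2), these columns form a basis of $\im F_z$
for $z$ near $z_0$.
By Cramer's rule, $F_z(c_i)=\sum_{j>s}\lambda_{ij}(z)F_z(c_j)$ with
functions $\lambda_{ij}$ regular near $z_0$.
We put $e_i(z)=c_i-\sum_{j>s}\lambda_{ij}(z)c_j$ for $i\leq s$ and
$e_i(z)=c_i$ for $i>s$.
\end{proof}

\begin{cor} \label{frames}
Let $L,M\in\mod_A^d(k)$ and $N\in\ov{\CO}_M$.
Then $[L,M]\leq[L,N]$.
In case of equality, $\Hom_A(L,z)$ has a basis depending regularly
on $z$ in a neighbourhood of $N$ in $\ov{\CO}_M$.
Likewise $[M,L]\leq[N,L]$, and in case of equality $\Hom_A(z,L)$ has
such a basis.
\end{cor}

\begin{proof}
We apply Lemma~\ref{kernels} to $F_z=D_{L,z}$ on $\ov{\CO}_M$.
Every neighbourhood of a point $z\in\ov{\CO}_M$ meets $\CO_M$, so
part (1) gives $[L,M]\leq[L,z]$.
It also gives $[L,z]\leq[L,N]$ for $z$ near $N$.
Hence part (2) applies at $N$ if $[L,M]=[L,N]$.
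For the last claim we take $F_z=D_{z,L}$.
\end{proof}

For the rest of this section, $M$ and $N$ are as in
Theorem~\ref{main1}.
The following equalities are obtained in \cite[Lemma 2.3]{Zcodim1}
from \cite{Zgiv}; we prove them directly.

\begin{lem} \label{dimhom}
$[M,N]=[N,M]=[M,M]$.
\end{lem}

\begin{proof}
Corollary~\ref{frames} and \eqref{dimorbit} give
$$
[M,M]\leq[N,M]\leq[N,N]=[M,M]+1.
$$
Suppose that $[N,M]=[N,N]$.
By Corollary~\ref{frames} for $L=N$, the identity of $N$ extends to
a regular family of homomorphisms $N\to z$, for $z$ near $N$.
They are invertible on a neighbourhood of $N$, and this
neighbourhood meets $\CO_M$.
Then $\CO_N=\CO_M$, which is false.
Therefore $[N,M]=[M,M]$.
The same argument with homomorphisms $z\to N$ gives $[M,N]=[M,M]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}, assuming
Theorem~\ref{main2}]
By Lemma~\ref{dimhom}, we may take $n$, $\CU$, $u$ and $v$ as in
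Theorem~\ref{main2}.
The map $D_{N,N}$ has rank $n-1$, by \eqref{dimorbit}.
Choose $w_2,\ldots,w_n\in E$ whose images form a basis of
$\im D_{N,N}$, and define a regular function on $\CU\times\CU$ by
$$
h(x,y)=\langle v(x,y),\,1\wedge w_2\wedge\cdots\wedge w_n\rangle,
$$
where $1\in E$ is the identity matrix.
Since $D_{x,y}(1)=x-y$, the formula \eqref{factor} yields
\begin{equation} \label{diagonal}
(x-y)\wedge D_{x,y}(w_2)\wedge\cdots\wedge D_{x,y}(w_n)
=h(x,y)\cdot u(x,y).
\end{equation}
If $x\in\CU\cap\CO_M$, then $D_{x,x}$ has rank $n$.
Hence $u(x,x)\neq 0$ by \eqref{factor}, and $h(x,x)=0$ by
\eqref{diagonal}.
Such points $x$ are dense in $\CU$, so $h(N,N)=0$.

Let $T\subseteq V$ be the Zariski tangent space of $\ov{\CO}_M$ at
$N$, and let $\ell:T\to k$ be the differential at $N$ of the
function $x\mapsto h(x,N)$.
We put $y=N$ in \eqref{diagonal} and differentiate at $x=N$ in a
direction $\xi\in T$.
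Both $x-N$ and $h(x,N)$ vanish at $x=N$, so the Leibniz rule leaves
one term on each side:
$$
\xi\wedge D_{N,N}(w_2)\wedge\cdots\wedge D_{N,N}(w_n)
=\ell(\xi)\cdot u(N,N).
$$
If $\ell(\xi)=0$, it follows that $\xi$ lies in the span of the
linearly independent vectors $D_{N,N}(w_2),\ldots,D_{N,N}(w_n)$.
Consequently,
$$
\dim_kT\leq\dim_k\Ker\ell+1\leq n=\dim\ov{\CO}_M,
$$
and $N$ is a regular point of the irreducible variety $\ov{\CO}_M$.
\end{proof}

\section{The proof of Theorem~\ref{main2}}
\label{proof2}

We shall use an elementary and well known form of the Hartogs
extension principle.
Note that it does not require normality.

\begin{lem} \label{hartogs}
Let $\CU'$ be a nonempty affine open subset of an irreducible affine
variety $\CU$.
Then every regular function on
$(\CU'\times\CU)\cup(\CU\times\CU')$ extends to a regular function
on $\CU\times\CU$.
\end{lem}

\begin{proof}
Let $R\subseteq R'$ be the coordinate rings of $\CU$ and $\CU'$.
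The claim is that
$$
(R'\otimes_kR)\cap(R\otimes_kR')=R\otimes_kR
$$
inside $R'\otimes_kR'$.
This is seen by writing $R'=R\oplus C$ as a vector space and
expanding $R'\otimes_kR'$ into four direct summands.
\end{proof}

Now let $M$ and $N$ be as in Theorem~\ref{main2} and put $r=[M,M]$,
so that $r+n=d^2$.
By Corollary~\ref{frames} for $L=M$, there are an affine open
neighbourhood $\CU$ of $N$ in $\ov{\CO}_M$ and bases
$$
p_1(z),\ldots,p_r(z)\ \text{ of }\Hom_A(M,z),\qquad
q_1(z),\ldots,q_r(z)\ \text{ of }\Hom_A(z,M),
$$
depending regularly on $z\in\CU$.
Since $\CU$ meets $\CO_M$, some $k$-linear combination $g$ of
$p_1,\ldots,p_r$ is invertible at some point of $\CU$.
Thus
$$
\CU'=\{z\in\CU;\;\det g(z)\neq 0\}
$$
is a nonempty affine open subset of $\CU$, and $g(z):M\to z$ is an
isomorphism for every $z\in\CU'$.
We first construct $u$ and $v$ on the open set
$$
\Omega=(\CU'\times\CU)\cup(\CU\times\CU').
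$$

\begin{step} \label{step1}
We have $[x,y]=r$ for all $(x,y)\in\Omega$, and there is a regular
map $\kappa:\Omega\to\Lambda^rE$ such that $\kappa(x,y)$ spans the
line $\Lambda^r\Hom_A(x,y)$ for all $(x,y)\in\Omega$.
\end{step}

\begin{proof}
The space $\Hom_A(x,y)$ has the basis $(p_i(y)g(x)^{-1})_{i\leq r}$
if $(x,y)\in\CU'\times\CU$, and the basis $(g(y)q_i(x))_{i\leq r}$
if $(x,y)\in\CU\times\CU'$.
This gives the first claim.

To compare these bases, fix a generator $b$ of the line
$\Lambda^r\End_A(M)$.
For $x,y\in\CU'$, both $(g(y)^{-1}p_i(y))_{i\leq r}$ and
$(q_i(x)g(x))_{i\leq r}$ are bases of $\End_A(M)$.
Hence
$$
\bigwedge_{i=1}^r\bigl(g(y)^{-1}p_i(y)\bigr)=\alpha(y)\cdot b
\qquad\text{and}\qquad
\bigwedge_{i=1}^r\bigl(q_i(x)g(x)\bigr)=\beta(x)\cdot b
$$
for some nowhere vanishing regular functions $\alpha$ and $\beta$
on $\CU'$.
We multiply the first equality by $\beta(x)$ and the second by
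$\alpha(y)$, so that their right sides agree.
Applying the $r$-th exterior power of the linear map
$\varphi\mapsto g(y)\varphi g(x)^{-1}$, we arrive at the equality
$$
\beta(x)\cdot\bigwedge_{i=1}^r\bigl(p_i(y)g(x)^{-1}\bigr)
=\alpha(y)\cdot\bigwedge_{i=1}^r\bigl(g(y)q_i(x)\bigr)
$$
on $\CU'\times\CU'$.
Its left side is regular and spans $\Lambda^r\Hom_A(x,y)$ on the
whole of $\CU'\times\CU$, and the same holds for its right side on
$\CU\times\CU'$.
So the two sides glue to the required map $\kappa$.
\end{proof}

We fix an identification $\Lambda^{d^2}E=k$ and define a regular map
$v:\Omega\to(\Lambda^nE)^\ast$ by
$\langle v(x,y),\omega\rangle=\kappa(x,y)\wedge\omega$.

\begin{step} \label{step2}
There is a regular map $u:\Omega\to\Lambda^nV$ such that
\eqref{factor} holds for all $(x,y)\in\Omega$ and
$\omega\in\Lambda^nE$.
\end{step}

\begin{proof}
Let $(x,y)\in\Omega$.
Take a basis $e_1,\ldots,e_{d^2}$ of $E$ whose first $r$ vectors
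span $\Ker D_{x,y}$, and put
$\varepsilon=e_{r+1}\wedge\cdots\wedge e_{d^2}$.
Every element of the induced basis of $\Lambda^nE$ other than
$\varepsilon$ has a factor $e_i$ with $i\leq r$, so it is
annihilated both by $\Lambda^nD_{x,y}$ and by $v(x,y)$.
Moreover, $\langle v(x,y),\varepsilon\rangle\neq 0$.
Hence exactly one vector $u(x,y)$ satisfies \eqref{factor} for all
$\omega$, namely
$$
u(x,y)=\frac{(\Lambda^nD_{x,y})(\varepsilon)}
{\langle v(x,y),\varepsilon\rangle}.
$$
By Step~\ref{step1} and Lemma~\ref{kernels}(2), the basis can be
chosen, locally on $\Omega$, to depend regularly on $(x,y)$.
Therefore $u$ is regular.
\end{proof}

By Lemma~\ref{hartogs}, applied to their coordinates, $u$ and $v$
extend to regular maps on $\CU\times\CU$.
The equality \eqref{factor} remains valid there, because $\Omega$ is
dense in $\CU\times\CU$.
Theorem~\ref{main2} is proved, and with it Theorem~\ref{main1}.
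\qed

\section{Remarks}
\label{remarks}

\textbf{\ref{remarks}.1.}
Zwara's proof ends with the computation of a determinant over
$k[m^2,m^3]\otimes_kk[n^2,n^3]$, where $m$ and $n$ are
indeterminates.
The decisive fact there is that $(m-n)m^j$ does not lie in this ring
\cite[Lemma 4.5]{Zcodim1}.
One may read this as an obstruction to defining the diagonal in the
square of a cusp by one equation.
This reading led us to look for a determinant vanishing on the
diagonal of $\ov{\CO}_M\times\ov{\CO}_M$ itself, which is the
function $h$ in \eqref{diagonal}.
It exists because the transition determinant $\alpha(y)/\beta(x)$ in
Step~\ref{step1} is a product of a function of $x$ and a function
of~$y$.
\bigskip

\noindent\textbf{\ref{remarks}.2.}
On the way to Theorem~\ref{main1}, the paper \cite{Zcodim1}
establishes facts about exact sequences, such as its Theorem 1.3 and
the existence of a sequence $0\to Z\to Z\oplus M\to N\to 0$ with $Z$
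indecomposable and $[Z,M]=[Z,N]$.
The latter is applied in \cite{Zcodim2}.
Our argument bypasses these facts and does not reprove them.
\bigskip

\noindent\textbf{\ref{remarks}.3.}
The construction can be followed in a small example.
Let $A$ be the free algebra on two generators, let $d=2$, and put
$$
M_a=\left(\begin{pmatrix}1&0\\ 0&0\end{pmatrix},
\begin{pmatrix}0&a\\ 0&0\end{pmatrix}\right),\qquad a\in k.
$$
Then $M=M_1$ and $N=M_0$ satisfy the assumptions of
Theorem~\ref{main1}, with $r=1$.
For $(a,c)\neq(0,0)$, the line $\Hom_A(M_a,M_c)$ is spanned by the
diagonal matrix with entries $c$ and $a$.
This line has no limit at $(0,0)$, but its generator extends
regularly, with value zero.
The exterior product of the generator with the identity matrix is
$c-a$ times a constant nonzero bivector, and $c-a$ is the equation
of the diagonal in the $(a,c)$-plane.

\end{document}
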